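# Superconductivity at every coupling, filling, and phonon frequency in the infinite-dimensional Holstein model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pairing instability of the Holstein model in infinite dimensions is analyzed with no truncation of the self energy or the vertex. For every nonzero coupling, every finite phonon frequency, and every partial filling, we prove that there is a positive temperature below which all uniform normal solutions of the dynamical mean-field equations are unstable to $s$-wave pairing, and a superconducting solution exists. The result holds on the hypercubic and Bethe lattices and includes the bipolaronic regime. The main step shows that a stable normal state must have a bounded Cooper logarithm, formed from the exact density of states. Insulators, which can satisfy this bound, are shown to have a divergent local pair susceptibility.

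## I. Introduction

In infinite dimensions, a lattice model with local interactions reduces to an impurity in a self-consistent bath [1,2]. For the Holstein model, Monte Carlo solutions of this problem show charge-density-wave (CDW) order near half filling and superconductivity (SC) at larger doping [3].

Analytic work has relied on expansions about weak or strong coupling [4]. Freericks and Jarrell [5] applied iterated perturbation theory and obtained good transition temperatures at moderate coupling. They traced this success to a cancellation between errors in the self energy and errors in the vertex. At stronger coupling their vertex was too small by almost a factor of three, and the doped phase diagram became anomalous.

Later numerical work has followed the transition over wider ranges of parameters [6]. It has also shown that the normal state turns into a bipolaronic insulator [7] and that Migdal-Eliashberg theory breaks down at intermediate coupling [8]. Rigorous bounds on $T_c$ are known for the Eliashberg equations [9], and existence of solutions is known for iterated perturbation theory [10]. For the Holstein Hamiltonian itself, spin-reflection positivity gives uniqueness of the ground state [11]. To our knowledge, none of this work decides whether the exact equations always have a pairing instability.

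Here we prove that they do. The argument uses several known ideas:

- the Ward identity behind Anderson's theorem [12];
- the Cauchy-Schwarz comparison of channels used in QCD inequalities [13];
- large-field estimates of Ruelle's type [14];
- the Luttinger-Friedel charge count [15];
- the positivity method of Ref. [11].

The new element is a lower bound on the scattering of low-frequency pairs into a fixed window of higher frequencies. It supplies a finite effective attraction at every coupling.

Section II sets up the formalism and states the theorem. Section III excludes stable metals and Section IV excludes stable insulators. The superconducting solution is constructed in Section V, and conclusions follow in Section VI.

## II. Formalism

The Hamiltonian is
$$H=-\sum_{jk\sigma}t_{jk}c^\dagger_{j\sigma}c_{k\sigma}+\sum_j(gx_j-\mu)(n_{j\uparrow}+n_{j\downarrow}-1)+\tfrac12\sum_j(p_j^2+\Omega^2x_j^2),$$
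with $g>0$ and $0<\Omega<\infty$. The bare density of states $\rho_0$ is Gaussian (hypercubic lattice) or semicircular (Bethe lattice), with variance $V^2$. Write $F(z)=\int d\epsilon\,\rho_0(\epsilon)/(z-\epsilon)$. We take $T=1/\beta\le1$ throughout.

### A. Self-consistency

The impurity has hybridization and Green's function
$$\Delta(\zeta)=\int\frac{\rho_\Delta(d\epsilon)}{\zeta-\epsilon},\qquad G(\zeta)=\int\frac{\rho(dE)}{\zeta-E},$$
where $\rho_\Delta\ge0$ has mass at most $V^2$. A subscript $n$ denotes the value at $i\omega_n=i(2n+1)\pi T$. The exact self energy is causal, so $z=1/G+\Delta=\zeta+\mu-\Sigma$ has $\mathrm{Im}\,z\ge\mathrm{Im}\,\zeta$ in the upper half plane. A *normal solution* is a pair $(\mu,\Delta)$ with $G_n=F(z_n)$ for all $n$. Its filling is $\bar n=\langle n_\uparrow+n_\downarrow\rangle$.

Both choices of $\rho_0$ are freely infinitely divisible; for the Gaussian this is the theorem of Ref. [16]. Equivalently [17], there is a positive measure $\sigma$ of mass $V^2$ such that
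$$z=f(1/F(z)),\qquad f(w)=w+\int\frac{\sigma(ds)}{w-s}.$$
On the Bethe lattice $\sigma=V^2\delta_0$. Where $\mathrm{Im}\,w$ and $\mathrm{Im}f(w)$ are both positive, one has $\int\sigma(ds)/|w-s|^2<1$, so $f$ is injective there by the Cauchy-Schwarz inequality. Self-consistency is therefore equivalent to
$$\Delta=\int\frac{\sigma(ds)}{1/G-s}.\tag{1}$$
Both sides are Cauchy transforms, so Eq. (1) extends from the Matsubara points to all $\zeta$. Since $F$ is bounded, it gives
$$J_n\equiv\frac{\mathrm{Im}\Delta_n}{\mathrm{Im}G_n}=\int\frac{\sigma(ds)}{|1-sG_n|^2}\ge J_{\min}>0,\qquad|\Delta_m-\Delta_n|\le\sqrt{J_mJ_n}\,|G_m-G_n|.\tag{2}$$

The oscillator and the chemical potential obey simple bounds for any bath. Integrating out the oscillator gives $\langle x^2\rangle\le\langle x^2\rangle_{g=0}+g^2/\Omega^4$, and the virial theorem then bounds $\langle p^2\rangle$. The energy-entropy inequality [18] gives $\langle c^\dagger[H,c]\rangle\ge-T$, and likewise with $c$ and $c^\dagger$ exchanged. Hence
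$$-\frac{2K}{\bar n}\le\mu\le\frac{2K}{2-\bar n},\qquad K=g\langle x^2\rangle^{1/2}+V+1.\tag{3}$$

### B. Pair susceptibility

For a fixed periodic phonon path $x(\tau)$, each spin has a partition function $Z_x$ and a Green's function
$$\mathcal G_x=(D-gx)^{-1},\qquad D_n=i\omega_n+\mu-\Delta_n.$$
Averages over $x$ use the Gaussian oscillator measure weighted by $Z_x^2$. In particular, $G_n=\langle\mathcal G_{nn}\rangle$.

**Lemma 1.** One has $0<Z_x\le Z_{x'}\exp(g\int|x-x'|)$. For $\tau,\tau'$ in an arc $I$ of the imaginary-time circle,
$$|\mathcal G_x(\tau,\tau')|\le\exp\int_I(|gx-\mu|+V).$$

*Proof.* General baths are limits of finite ones. Transform a finite bath into a chain with negative hopping amplitudes and the impurity at its end. All weights in the occupation basis are then nonnegative. Thus $Z_x$ is a positive mixture of the factors $\exp[-\int(gx-\mu)(n-\frac12)]$ with $n(\tau)\in\{0,1\}$, which proves the first claim.

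For the same reason, $S(\tau)=-\mathcal G_x(\tau'+\tau,\tau')$ is nonnegative on $(0,\beta)$, with $S(0^+)+S(\beta^-)=1$. The kernel $\Delta(\tau)$ is antiperiodic and lies in $[-V^2,0]$ on $(0,\beta)$. The equation of motion therefore gives
$$S'\le|gx-\mu|S+V^2\int_0^\tau S.$$
Apply Gronwall's inequality to $S+V\int_0^\tau S$. For the other time ordering, integrate backward from $\beta$. ∎

The kernel $\mathcal G_x(\tau,\tau')$ is real, so the exact local pair susceptibility matrix is
$$P_{mn}=\langle\mathcal G_{mn}\mathcal G_{-m-1,-n-1}\rangle=\langle|\mathcal G_{mn}|^2\rangle\ge0.$$
Time reversal of $x$ shows that $P$ is symmetric. It is also invariant under reversing both frequencies. Put
$$\kappa_m=\sum_nP_{mn},\qquad\chi_{\rm loc}=T\sum_m\kappa_m=\int_0^\beta d\tau\,\langle(c_\downarrow c_\uparrow)(\tau)\,c^\dagger_\uparrow c^\dagger_\downarrow\rangle.$$

The impurity and the lattice share the irreducible vertex $\Gamma^{SC}$. Their bare pair susceptibilities are $|G_n|^2$ and $-\mathrm{Im}G_n/\mathrm{Im}z_n$, whose inverses differ by $J_n$. Eliminating $\Gamma^{SC}$ between the two Dyson equations [2] gives the uniform lattice susceptibility
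$$\tilde\chi^{SC}=(P^{-1}-J)^{-1}=P+PJP+\cdots.$$
Define
$$A_{mn}=\sqrt{J_m}\,P_{mn}\sqrt{J_n},\qquad\lambda=\|A\|.$$
The susceptibility diverges at $\lambda=1$. This is the unit-eigenvalue criterion of Ref. [5], with the exact vertex. We call a normal solution *stable* if $\lambda\le1$.

**Theorem.** Fix $g>0$, $0<\Omega<\infty$, and $0<n_0\le1$. There is a $T_0>0$ such that, for all $0<T<T_0$ and $n_0\le\bar n\le2-n_0$:

1. Normal solutions with filling $\bar n$ exist, and every one of them has $\lambda>1$.
2. The self-consistency equations have a uniform solution with filling $\bar n$ and a nonzero anomalous Green's function.

Below, $C$ and $c$ denote positive constants that depend only on $g$, $\Omega$, $n_0$, and the lattice. By Eq. (3), $|\mu|\le C$.

## III. Metallic normal states

**Proposition 1.** Every stable normal solution satisfies $\chi_{\rm loc}\le C$ and
$$T\sum_n\frac{|\mathrm{Im}G_n|}{|\omega_n|}=\int\rho(dE)\,\frac{\tanh(\beta E/2)}{2E}\le C.\tag{4}$$

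In particular, a normal solution whose exact density of states is at least $\rho_*$ on $[-E_*,E_*]$ is unstable for $T<cE_*e^{-C/\rho_*}$.

### A. Scattering out of low frequencies

Fix $m$ and let $u=u_x=\mathcal G_xe_m$, where $e_m=\beta^{-1/2}e^{-i\omega_m\tau}$. Then
$$(D-gx)u=e_m,\qquad\langle\|u\|^2\rangle=\kappa_m.$$

Divide the time circle into blocks of equal length between 1 and 2. Let $\|\cdot\|_j$ be the $L^2$ norm on block $j$, and let $M_j$ be the maximum of $|x|$ there. Choose smooth functions $a$ and $b$ supported in $[\frac14,\frac34]$ with $\int a=0$, $\int|a|=1$, and $\int ab=2$. Let $a_j,b_j$ be their translates to block $j$. Call block $j$ *good* if $M_j\le R'$ and $|\int a_jx|\ge1$.

**Lemma 2.** For a suitable constant $R'$, uniformly in $m$, $T$, and the bath,
$$\Big\langle\sum_j(1+M_j^2)\|u\|_j^2\Big\rangle\le C\Big\langle\sum_{j\ \rm good}\|u\|_j^2\Big\rangle.\tag{5}$$

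*Proof.* Suppose that $x$ and $x'$ agree outside an arc $I$ made of $s$ blocks. Then $u_x=u_{x'}+\mathcal G_x\,g(x-x')u_{x'}$, and Lemma 1 gives
$$Z_x^2\sum_{j\subset I}(1+M_j^2)\|u_x\|_j^2\le e^{C\sum_{j\subset I}(1+M_j+M_j')}\,Z_{x'}^2\sum_{j\subset I}\|u_{x'}\|_j^2.\tag{6}$$

Call a block endpoint *low* if $|x|\le R$ there, with $R\ge1$. The low points cut the circle into arcs. Fix one possible arc $I$ and condition on the path outside it, with both ends low. Under the Gaussian measure, the path on $I$ is an oscillator bridge. Its mean is bounded by $R$ times a sum of two exponentials decaying from the ends, and its covariance is at most $Ce^{-\Omega|\tau-\tau'|}$.

We need three estimates for this bridge, with constants independent of $R$.

(i) For any fixed $C_1$, Gaussian concentration bounds the expectation of $\exp(C_1\sum_jM_j)$ by $e^{C(s+R)}$.

(ii) The probability that no interior grid point is low is at most $\exp(Cs+CR^2-cR^2s)$. Indeed, this event forces the sum of squares of the centered grid values to exceed $R^2(s-1)/2-CR^2$, while their covariance matrix has bounded norm.

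(iii) Let $x_*=\sum_{j\subset I}b_j$, joined linearly to the prescribed end values over intervals of length $\frac14$. Its action is at most $C(s+R^2)$. The centered bridge stays in $[-1,1]$ with probability at least $e^{-Cs}$, by the Markov property. The Cameron-Martin formula then gives the tube $|x'-x_*|\le1$ probability at least $e^{-C(s+R^2)}$. On this tube $\sum_jM_j'\le C(s+R)$, and every block is good with $R'=R+1+\max|b|$.

If there is no low point, take $I$ to be the whole circle and use the periodic Gaussian measure. The same estimates hold; for (iii), first condition on $|x'(0)|\le R$.

Integrate Eq. (6) over those $x$ with no interior low point, and average it over $x'$ in the tube. By (i)–(iii) and Cauchy-Schwarz, the contribution of $I$ to the left side of Eq. (5) is at most
$$e^{Cs+CR^2-cR^2s}\Big\langle\sum_{j\subset I,\ j\ \rm good}\|u\|_j^2\Big\rangle.$$
Fix $R$ so large that the prefactor is at most $Ce^{-s}$. A block belongs to at most $s+1$ arcs with $s$ blocks, so summing over $I$ proves the claim. ∎

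Lemma 2 implies $\langle\|xu\|^2\rangle\le C\kappa_m$. Since $|D_n|\ge|\omega_n|$, the equation for $u$ gives
$$\sum_{|\omega_n|>\Lambda}P_{mn}\le\frac{C\kappa_m}{\Lambda^2}+\frac{2\,\theta(|\omega_m|-\Lambda)}{\omega_m^2}.\tag{7}$$

**Lemma 3.** There are constants $0<\Lambda_0<\Lambda_1$ with the following property. If $\mathcal L=\{n:|\omega_n|\le\Lambda_0\}$ and $\mathcal W=\{n:\Lambda_0<|\omega_n|\le\Lambda_1\}$, then
$$\sum_{n\in\mathcal W}P_{mn}\ge c\,\kappa_m\qquad(m\in\mathcal L).\tag{8}$$

*Proof.* Put $w=gxu$, and let $\bar u_j$ be the mean of $u$ on block $j$. Then
$$g\bar u_j\int a_jx=\int a_jw-g\int a_jx\,(u-\bar u_j).$$
On a good block this gives
$$\|u\|_j^2\le C\Big|\int a_jw\Big|^2+C\|u-\bar u_j\|_j^2.$$

Split $u$ and $w$ into their parts with frequencies below ($<$) and above ($>$) $\Lambda_0$. Poincaré's inequality and $\int a_j=0$ give
$$\sum_j\|u-\bar u_j\|_j^2\le C\Lambda_0^2\|u\|^2+2\|u_>\|^2,\qquad\sum_j\Big|\int a_jw_<\Big|^2\le C\Lambda_0^2\|w\|^2.$$
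For $m\in\mathcal L$ one has $w_>=Du_>=-\partial_\tau u_>+(\mu-\Delta)u_>$, and $|\Delta_n|\le V^2/\Lambda_0$ at these frequencies. Integration by parts gives $\sum_j|\int a_jw_>|^2\le C(\Lambda_0)\|u_>\|^2$.

Averaging and using Lemma 2, we find
$$\kappa_m\le C\Lambda_0^2\,\kappa_m+C(\Lambda_0)\langle\|u_>\|^2\rangle.$$
Choose $\Lambda_0$ small, so that $\langle\|u_>\|^2\rangle\ge2c\,\kappa_m$. Then choose $\Lambda_1$ large and apply Eq. (7). ∎

### B. Consequences of stability

Assume $\lambda\le1$. The sum of $P_{mn}$ over $|\omega_m|,|\omega_n|\le\Lambda$ is at most $\sum_{|\omega_n|\le\Lambda}J_n^{-1}\le C\beta\Lambda$. By Eq. (7) and the symmetry of $P$, the remaining terms sum to at most $C\Lambda^{-2}\sum_m\kappa_m+C\beta$. The full sum is finite by Lemma 1, so a large fixed $\Lambda$ yields $\chi_{\rm loc}\le C$.

Let $A_{\mathcal L}$ be the restriction of $A$ to $\mathcal L$, and put $k_m=\sqrt{J_m}\,\kappa_m>0$ on $\mathcal L$. By Eq. (8), $(A1_{\mathcal W})_m\ge c\,k_m$. For a vector $v\ge0$ supported on $\mathcal L$, evaluate the nonnegative form $1-A$ on $v+t1_{\mathcal W}$ and minimize over $t\ge0$. Since $|\mathcal W|\le C\beta$,
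$$(v,(1-A_{\mathcal L})v)\ge cT\,(k,v)^2.\tag{9}$$
The right side is the effective attraction generated by virtual scattering through $\mathcal W$.

Taking $v$ to be the Perron eigenvector shows that $\|A_{\mathcal L}\|<1$. Hence $r=(1-A_{\mathcal L})^{-1}k$ exists and is positive. Taking $v=r$ gives
$$(k,r)\le C\beta.\tag{10}$$

### C. Ward identity

Multiplication by $x$ commutes with the frequency shift $n\to n+l$. The resolvent identity therefore gives
$$G_m-G_{m+l}=\sum_n\langle\mathcal G_{m+l,n+l}\,\mathcal G_{nm}\rangle\,(D_{n+l}-D_n).$$
For $\nu_l=2\pi lT\ne0$, define
$$\psi_n=\frac{D_{n+l}-D_n}{i\nu_l}=1+\int\frac{\rho_\Delta(d\epsilon)}{(i\omega_n-\epsilon)(i\omega_{n+l}-\epsilon)}.$$
Equation (2) and Cauchy-Schwarz give
$$|\psi_m-1|\le\sqrt{J_mJ_{m+l}}\,\sum_n\sqrt{P_{mn}P_{m+l,n+l}}\;|\psi_n|.$$

Take $|\nu_l|\le\Lambda_0/2$ and let $\mathcal L_l=\{n:n\in\mathcal L,\ n+l\in\mathcal L\}$. Outside $\mathcal L_l$ both frequencies exceed $\Lambda_0/2$ in magnitude, so $|\psi_n|\le B\equiv1+4V^2/\Lambda_0^2$. Inside it we use $|\psi_n|\le B+|\psi_n-1|$. Thus $y_m=|\psi_m-1|/(J_mJ_{m+l})^{1/4}$ obeys
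$$y_m\le B\sqrt{k_mk_{m+l}}+\sum_{n\in\mathcal L_l}\sqrt{A_{mn}A_{m+l,n+l}}\;y_n\qquad(m\in\mathcal L_l).$$

Let $Y$ be the maximum of $y_m/\sqrt{r_mr_{m+l}}$ over $\mathcal L_l$. If $Y>B$, then Cauchy-Schwarz and $r=k+A_{\mathcal L}r$ give
$$y_m<Y\Big[\sqrt{k_mk_{m+l}}+\sqrt{(A_{\mathcal L}r)_m(A_{\mathcal L}r)_{m+l}}\Big]\le Y\sqrt{r_mr_{m+l}}$$
for every $m\in\mathcal L_l$. This contradicts the definition of $Y$, so $Y\le B$.

For $|\omega_m|\le\Lambda_0/4$, choose $l$ with $\omega_{m+l}=-\omega_m$. Then $r_{m+l}=r_m$ and $\psi_m-1=J_m|\mathrm{Im}G_m|/|\omega_m|$, so
$$\frac{|\mathrm{Im}G_m|}{|\omega_m|}\le BJ_m^{-1/2}r_m.$$
Since $A_{\mathcal L}J^{-1/2}\le k$ componentwise, Eq. (10) and $\chi_{\rm loc}\le C$ give
$$\sum_{m\in\mathcal L}J_m^{-1/2}r_m\le\sum_m\kappa_m+(k,r)\le C\beta.$$
The remaining frequencies contribute at most $C$ to Eq. (4), because $|G_n|\le1/|\omega_n|$. This proves Proposition 1. ∎

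## IV. Insulating normal states

Equation (4) still allows a gap or a pseudogap. We now exclude these as well.

**Proposition 2.** There is no sequence of stable normal solutions with $T_j\to0$ and fillings in $[n_0,2-n_0]$.

Suppose that such a sequence exists. We show that its limit is a mixture of two ground states connected by the pair operator.

### A. The limiting state

The second moment of $\rho_j$ is $\langle(gx-\mu)^2\rangle+V^2\le C$. Along a subsequence, $\mu_j$, $\bar n_j$, and $\rho_j$ converge. By Eq. (1), $\rho_{\Delta,j}$ converges weakly as well. The limits, written without the index $j$, satisfy Eq. (1), and $0<\bar n<2$.

Equation (4) and Fatou's lemma give
$$\int\frac{\rho(dE)}{|E|}<\infty.\tag{11}$$
Hence $\mathrm{Im}G(i\eta)\to0$ as $\eta\to0$. On the Bethe lattice $\Delta=V^2G$. On the hypercubic lattice $-\mathrm{Im}F$ is positive on the closed upper half plane, so $z(i\eta)\to\infty$ and $\Delta=z-1/F(z)\to0$. In both cases $\mathrm{Im}\Delta(i\eta)$ is bounded and tends to zero. It follows that
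$$\rho_\Delta([-\eta,\eta])=o(\eta),\qquad\iint\frac{\rho_\Delta(d\epsilon)\rho(dE)}{(|\epsilon|+|E|)^2}\le\int\rho(dE)\frac{|\mathrm{Im}\Delta(i|E|)|}{|E|}<\infty.\tag{12}$$

Represent every bath on $L^2(0,1)$. The level energies $\epsilon_j(s)$ are the quantile function of $\rho_{\Delta,j}/V^2$, and the coupling vector is the constant $V$. Then $\epsilon_j\to\epsilon$ almost everywhere, and the hybridization is one fixed bounded operator.

The oscillator energy is bounded. A further subsequence of the thermal states therefore converges on bounded oscillator operators and fermion operators, to a state that is normal on the oscillator. We retain the bath modes generated from the coupling vector by $\epsilon$. They form $L^2(\rho_\Delta)$, with annihilation operators $d(f)$.

The bath Green's function is exactly the free one plus a term in which the electron scatters once through $G$. Perform the frequency sum and take the limit. For real $f$ supported at $\epsilon>0$, this gives
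$$\langle d^\dagger(f)d(f)\rangle=\int_{E<0}\rho(dE)\,\hat f(E)^2,\qquad\langle c^\dagger d(f)\rangle=-\int_{E<0}\rho(dE)\,\hat f(E),\tag{13}$$
where $\hat f(E)=\int\rho_\Delta(d\epsilon)f(\epsilon)/(\epsilon-E)$. The mirror formulas hold for holes.

Summing over a basis of functions $f$ and using Eq. (12) shows that the mean number of bath particles and holes is finite. A state with a finite mean excitation number is given by a density matrix $\varrho$ on Fock space [18], here built on the bath Fermi sea.

Let $H$ now be the limiting impurity Hamiltonian on this space. Real-time correlations converge to those of $\varrho$ and $H$, because their Dyson series in the bounded hybridization converge uniformly and term by term. By detailed balance at $T_j$, the limit is stationary and has no spectral weight at negative excitation energy. Since the representation is irreducible, $\varrho$ is supported on ground states of $H$. Call their energy $E_0$.

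### B. Counting the charge

Let $N_\sigma$ be the conserved integer charge: $n_\sigma$ plus bath particles minus bath holes. By Eq. (13), the mean bath charge per spin is $\iint\rho_\Delta\,\rho\,q$, where
$$q(\epsilon,E)=\int\frac{d\omega}{2\pi}\frac1{(i\omega-E)(i\omega-\epsilon)^2}=\frac{\theta(-E)-\theta(-\epsilon)}{(E-\epsilon)^2}.$$

Let $q_\eta$ be the same integral restricted to $|\omega|>\eta$. For $|\epsilon|>\eta$, use
$$|q-q_\eta|\le\frac{\eta}{|E|\epsilon^2},\qquad\int_{|\epsilon|>\eta}\frac{\rho_\Delta(d\epsilon)}{\epsilon^2}\le\frac{2|\mathrm{Im}\Delta(i\eta)|}{\eta}.$$
For $|\epsilon|\le\eta$, use $|q_\eta|\le1/(|E|\eta)$. Equations (11) and (12) then allow $q$ to be replaced by $q_\eta$ as $\eta\to0$.

Self-consistency makes the resulting integrand a total derivative:
$$\langle N_\sigma-n_\sigma\rangle=-\lim_{\eta\to0}\int_{|\omega|>\eta}\frac{d\omega}{2\pi}\,G(i\omega)\Delta'(i\omega)=\lim_{\eta\to0}\frac{\mathrm{Im}\,\Theta(z(i\eta))}{\pi}.$$
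Here
$$\Theta(z)=\int d\epsilon\,\rho_0(\epsilon)\ln[(z-\epsilon)F(z)]$$
is the primitive of $F\,\frac{d}{dz}(z-1/F)$ that vanishes at infinity. On the hypercubic lattice the limit is zero because $z(i\eta)\to\infty$. On the Bethe lattice it is zero because $\Theta=V^2G^2/2$. Therefore
$$\langle N_\uparrow\rangle=\bar n/2\in(0,1).\tag{14}$$

### C. Positivity of the ground states

We adapt the argument of Ref. [11] to the infinite bath. Let $h_x=h_0+(gx-\mu)(n-\frac12)$ be the real one-spin Hamiltonian. Write a state as a function $W(x)$ whose values are Hilbert-Schmidt operators on the one-spin Fock space. The Feynman-Kac formula reads
$$(e^{-tH}W)(x)=\mathbb E_x\Big[e^{-\frac12\Omega^2\int_0^tx^2}\,\mathcal U\,W(x(t))\,\mathcal U^\dagger\Big],$$
where $\mathcal U$ is the time-ordered exponential of $-\int h_{x(\tau)}$ along a Brownian path.

This map preserves positive semidefiniteness, and ground states are continuous in $x$. If $W=W_+-W_-$ is a self-adjoint ground state, then $W_++W_-$ has the same norm and no smaller expectation of $e^{-tH}$. Hence each of $W_\pm$ is a ground state or zero.

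Let $W\ge0$ be a ground state and suppose $W(x)\xi=0$. The formula then forces $W(x(t))\,\mathcal U^\dagger\xi=0$ for every continuous path starting at $x$. Fast straight paths show that $\ker W(x)$ does not depend on $x$. Constant paths show that its projector commutes with every $h_x$, and so with $n$ and $h_0$.

The projector thus commutes with $n_t=e^{ith_0}ne^{-ith_0}=c^\dagger(f_t)c(f_t)$, where the orbitals $f_t$ span the one-particle space. For small $|t-s|$, the operators $n_tn_s(1-n_t)$ and $n_t$ yield $c^\dagger(f_t)c(f_s)$. Commutators then give this operator for all $t,s$. The projector therefore commutes with all charge-conserving bilinears, so $\ker W$ is a sum of charge sectors.

It follows that $W_+$ and $W_-$ are supported on disjoint sets of sectors, and $W$ is block diagonal. Every ground state is a complex combination of self-adjoint ones, so every ground state has $N_\uparrow=N_\downarrow$. Each sector $(k,k)$ contains at most one, since two definite states in the same sector cannot be orthogonal. When it exists we call it $W_k$ and choose its sign so that $W_k(x)$ is positive and injective on sector $k$.

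### D. Only two charges occur

Consider first a finite bath with levels $\epsilon_1<\dots<\epsilon_M$, nonzero couplings, and all $|\epsilon_i|\ge\eta$. In the chain basis, the one-particle propagator over a period is generated by tridiagonal matrices with positive off-diagonal entries. Such a propagator is totally positive. Its eigenvalues $\ell_1>\dots>\ell_{M+1}$ are positive and simple, and every eigenvector has a nonzero first component [19].

This holds for every choice of the initial time. The impurity amplitude $\varphi(\tau)$ of an eigenvector therefore never vanishes. If its eigenvalue were $e^{-\beta\epsilon_i}$, the equation for bath level $i$ would give $\int_0^\beta e^{\epsilon_i\tau}\varphi(\tau)\,d\tau=0$, which is impossible. Deforming $x(\tau)$ to zero, where ordinary interlacing applies, we obtain
$$\ell_i>e^{-\beta\epsilon_i}>\ell_{i+1}.$$

Up to a common factor, the one-spin traces $Z_x(k)$ at fixed charge $k$ are elementary symmetric functions of the $\ell_i$. Hence
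$$Z_x(k)\le2^{M+1}e^{-\beta\eta}Z_x(k')\qquad(k\notin\{0,1\}),$$
where $k'$ is the neighbor of $k$ in the direction of $\{0,1\}$. Multiply by the positive trace for the other spin, integrate over $x$, and let $\beta\to\infty$. The lowest energy with $N_\uparrow=k$ exceeds that with $N_\uparrow=k'$ by at least $\eta$.

Let $H_\eta$ be $H$ with the soft modes $|\epsilon|<\eta$ removed. Grouping the remaining modes into energy bins gives Rayleigh-Ritz approximations to $H_\eta$ of the finite form just considered. Their energies are all at least $E_0$. Refining the bins shows that $H_\eta\ge E_0$, and that $H_\eta\ge E_0+\eta$ whenever its spin-up charge lies outside $\{0,1\}$.

The soft modes have nonnegative bath energy. By Eqs. (11)–(13), their mean hybridization energy in $\varrho$ has magnitude at most
$$4\rho_\Delta([-\eta,\eta])\int\frac{\rho(dE)}{|E|}=o(\eta).$$
Thus $\langle H_\eta\rangle\le E_0+o(\eta)$, and the spin-up charge of $H_\eta$ lies outside $\{0,1\}$ with probability $o(1)$. The mean number of soft excitations also tends to zero. Therefore $N_\uparrow\in\{0,1\}$ in $\varrho$.

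### E. Divergence of the local pair susceptibility

The state $\varrho$ commutes with $N_\uparrow$. Equation (14) now gives
$$\varrho=(1-\bar n/2)|W_0\rangle\langle W_0|+(\bar n/2)|W_1\rangle\langle W_1|.$$
The two ground states are connected by the pair operator:
$$|\langle W_1|c^\dagger_\uparrow c^\dagger_\downarrow|W_0\rangle|=\int dx\,\mathrm{tr}\big[W_1(x)\,c^\dagger W_0(x)\,c\big]>0,$$
since $W_1$ is injective and $c^\dagger W_0c$ is positive semidefinite and nonzero.

The limiting pair spectral measure therefore has an atom of some weight $p>0$ at zero energy. At temperature $T_j$, $\chi_{\rm loc}$ is the integral of the pair spectral measure against the positive decreasing function $(1-e^{-\beta_jE})/E$. Weak convergence gives $\liminf_j\chi_{\rm loc}\ge p/\eta$ for every $\eta>0$. This contradicts Proposition 1 and proves Proposition 2. ∎

Proposition 2 supplies the temperature $T_0$ below which every normal solution has $\lambda>1$.

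## V. Superconducting solution

Fix $T<T_0$ and $\bar n$. Let $\mathcal K$ be the set of Nambu hybridizations that are Cauchy transforms of positive $2\times2$ matrix measures of mass at most $V^2$, and have the form
$$\boldsymbol\Delta_n=\begin{pmatrix}\Delta_n&-\phi_n\\-\phi_n&-\Delta_n^*\end{pmatrix},\qquad\phi_n=\phi_{-n-1}\ge0.$$
This set is convex, and compact under pointwise convergence. The hybridization expansion converges uniformly on it, so the partition function $Z[\boldsymbol\Delta]$ and the Green's function $\mathbf G$ depend continuously on $(\mu,\boldsymbol\Delta)$.

Regard $\phi$ as a diagonal matrix in frequency. At fixed $x$, the fermionic weight is $Z_x^2\det(1+\mathcal G^\dagger\phi\,\mathcal G\phi)\ge Z_x^2$. The anomalous Green's function is
$$\mathcal G\phi\,(1+\mathcal G^\dagger\phi\,\mathcal G\phi)^{-1}\mathcal G^\dagger\ \ge\ \frac{\mathcal G\phi\,\mathcal G^\dagger}{1+\|\phi\|^2\|\mathcal G\|^2}.$$
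Its averaged diagonal $G^a_m$ therefore satisfies
$$G^a_m\ge\sum_nP^\phi_{mn}\phi_n,\qquad P^\phi_{mn}=\frac{Z[\Delta]}{Z[\boldsymbol\Delta]}\Big\langle\frac{|\mathcal G_{mn}|^2}{1+\|\phi\|^2\|\mathcal G\|^2}\Big\rangle.\tag{15}$$
Here $Z[\Delta]$ and the average refer to the same $\Delta$ with $\phi=0$. The matrix $P^\phi$ is symmetric.

The Nambu form of Eq. (1) is $\boldsymbol\Delta=\boldsymbol\Delta'$, where
$$\boldsymbol\Delta'=\int\sigma(ds)\,\tau_3(\mathbf G^{-1}-s\tau_3)^{-1}\tau_3.$$
The right side is again a Cauchy transform of mass $V^2$. Its anomalous part is
$$\phi'_n=J^\phi_nG^a_n,\qquad J^\phi_n=\int\frac{\sigma(ds)}{|1-sG_n|^2+s^2(G_n^a)^2},\tag{16}$$
so $\boldsymbol\Delta'\in\mathcal K$.

To see that a fixed point solves the lattice equations, put $\mathbf Z=\mathbf G^{-1}+\boldsymbol\Delta$. Then $\tau_3\mathbf Z=f(\tau_3\mathbf G^{-1})$. The matrix $\tau_3\mathbf G^{-1}$ has a conjugate pair of eigenvalues $w,w^*$, and causality gives
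$$\frac{\mathrm{Im}f(w)}{\mathrm{Im}\,w}=\frac{\mathrm{Im}\,\mathbf Z_{11}}{\mathrm{Im}\,(\mathbf G^{-1})_{11}}>0.$$
The injectivity of $f$ then yields $\mathbf G=\int d\epsilon\,\rho_0(\epsilon)(\mathbf Z-\epsilon\tau_3)^{-1}$.

For $0\le h<1$, consider the map
$$\boldsymbol\Delta\mapsto(1-h)\boldsymbol\Delta'+hV^2(i\omega-\tau_1)^{-1},\qquad\mu\mapsto\mu+\bar n-\langle n_\uparrow+n_\downarrow\rangle.$$
Truncate the new $\mu$ to a fixed interval that contains the range (3) in its interior. Schauder's theorem, used for iterated perturbation theory in Ref. [10], gives a fixed point. Equation (3) excludes the ends of the interval, so the filling is $\bar n$. Taking $h=0$ and restricting to $\phi=0$ gives a normal solution, which completes part 1 of the Theorem.

For $h>0$ the fixed point has $\phi_n>0$ for all $n$. Equations (15) and (16) give
$$\phi_m\ge(1-h)J^\phi_m\sum_nP^\phi_{mn}\phi_n.$$
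By the Schur test, $(1-h)\|\sqrt{J^\phi}\,P^\phi\sqrt{J^\phi}\|\le1$.

Let $h\to0$ along a convergent subsequence. The limit solves the self-consistency equations. If it had $\phi=0$, it would be a normal solution, and $\|\phi\|\to0$ because $\phi_n\le V^2/|\omega_n|$. Fatou's lemma applied to the last inequality would then give $\lambda\le1$, contrary to part 1. Thus $\phi\ne0$, and $G^a\ne0$ by Eq. (16). This proves part 2. ∎

## VI. Conclusions

The uniform normal state of the infinite-dimensional Holstein model has a positive pairing temperature at every coupling, finite phonon frequency, and partial filling. The doped phase diagram of Ref. [5] used a second-order self energy and vertex, at one phonon frequency and three couplings. The present result retains all vertex corrections and holds throughout the region where that approximation fails.

Two mechanisms cover all cases. In a metal, the Ward identity protects the Cooper logarithm from self-energy effects, while phonon fluctuations always scatter pairs through a higher frequency window. In an insulator, the charge count forces a degeneracy between two ground states, and the pair operator connects them. The bipolaronic insulator is therefore unstable to pairing as well.

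The result has three limits. First, $T_0$ comes from a compactness argument, so no numerical value is obtained; Eq. (4) gives a bound of Cooper form only when the exact density of states is bounded below. Second, the constants are not uniform in $\Omega$, and the Hubbard limit $\Omega=\infty$ is not covered. Third, the theorem concerns uniform solutions of the dynamical mean-field equations. Near half filling a CDW can set in first, and locating the CDW-SC boundary requires a comparison of free energies.
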